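\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathcal I}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Components of sequentially complete locally minimal groups]{The Connected Component of a Sequentially Complete Locally Minimal Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

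\begin{abstract}
Let $G$ be a sequentially complete locally minimal group with completion $\wt G$. For $G$ Abelian and locally precompact, Dikranjan, He and Peng proved that the connected components $c(G)$ and $c(\wt G)$ have the same weight, and coincide if this weight is not Ulam-measurable. We extend their theorem beyond both hypotheses.

For Abelian $G$ it suffices that $c(\wt G)$ be divisible, and then $c(G)$ is even dense in $c(\wt G)$, whatever its weight. Some hypothesis is needed, and we find the exact one for the equality $c(G)=c(\wt G)$ when $c(\wt G)$ is \v Cech-complete of non-Ulam-measurable weight. In the non-Abelian case we consider a compact group $K$ such that $w(c(K))$ is not Ulam-measurable. We show that all dense sequentially complete locally minimal subgroups of $K$ contain $c(K)$ if and only if $K$ acts on $c(K)$ through a metrizable quotient. The theorem of Dikranjan, He and Peng holds for precompact nilpotent groups, and fails for metabelian ones. These results answer three of their questions.
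\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Notation and terminology}
Topological groups are Hausdorff. For such a group $G$ we write $w(G)$, $c(G)$, $Z(G)$, $G'$ and $\wt G$ for its weight, identity component, centre, commutator subgroup and Ra\u\i kov completion, and $Z_G(A)$ for the centralizer of $A$. The group $G$ is \emph{sequentially complete} if it is sequentially closed in $\wt G$, and \emph{(locally) precompact} if $\wt G$ is (locally) compact. The Pontryagin dual of $A$ is $\widehat A$. We put $\T=\R/\Z$ and $\K=\widehat\Q$; the symbols $\Z_p$, $\Q_p$ and $\Z(n)$ stand for the $p$-adic integers, the $p$-adic numbers and the cyclic group of order $n$. In an Abelian group, $nX=\{nx:x\in X\}$.

A \emph{seminorm} on a group is a function $\nu\ge0$ with $\nu(e)=0$, $\nu(x^{-1})=\nu(x)$ and $\nu(xy)\le\nu(x)+\nu(y)$. Every neighbourhood of $e$ contains the open unit ball of a continuous seminorm.

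A cardinal is \emph{Ulam-measurable} if it carries a countably complete free ultrafilter. A group is \emph{$\omega$-bounded} if each countable subset lies in a compact subgroup. We call it \emph{Ulam-bounded} if the same is true of each subset of non-Ulam-measurable size. An Ulam-bounded group of non-Ulam-measurable weight is compact.

\subsection{Historical background}
A topological group is \emph{minimal} if it has no strictly coarser Hausdorff group topology. It is \emph{locally minimal} \cite{MP} if some neighbourhood of the identity is not a neighbourhood of the identity in any such topology. Minimal groups, locally compact groups and subgroups of normed spaces are locally minimal. Minimal Abelian groups are precompact by the Prodanov--Stoyanov theorem (see \cite{DPS}), whereas locally minimal ones need not even be locally precompact.

Dikranjan and Tkachenko \cite{DTk} showed that a sequentially complete minimal Abelian group $G$ contains $c(\wt G)$ unless $w(c(G))$ is Ulam-measurable. Dikranjan and Uspenskij \cite{DU} showed that every Ulam-measurable cardinal does give an exception. The positive result was recently extended as follows.

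\begin{theorem}[Dikranjan, He and Peng \cite{DHP}]\label{DHP}
For a locally precompact, sequentially complete, locally minimal Abelian group $G$:
\begin{itemize}
\item[(a)] $c(G)$ and $c(\wt G)$ have the same weight;
\item[(b)] $c(G)=c(\wt G)$, provided $w(c(G))$ is not Ulam-measurable.
\end{itemize}
\end{theorem}

They ask whether local precompactness can be omitted \cite[Question 6.9]{DHP}; our numbering follows the arXiv version. They also show that the theorem fails for locally precompact nilpotent groups, and ask whether it holds for precompact nilpotent groups \cite[Questions 6.7 and 6.8]{DHP}. For the latter groups they obtain (a) when $c(G)$ is non-trivial, and point out that (b) holds for pseudocompact groups of class~2.

Density of $c(G)$ in $c(\wt G)$ is stronger than (a). It is known under conditions close to countable compactness, for instance when all closed subgroups of $G$ are locally pseudocompact \cite{DL}.

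\subsection{Main results}
Our first theorem makes no precompactness assumption.

\begin{introtheorem}\label{A}
Let $G$ be a sequentially complete locally minimal Abelian group.
\begin{itemize}
\item[(a)] The closure of $c(G)$ in $\wt G$ contains every connected divisible subgroup of $\wt G$. In particular, if $c(\wt G)$ is divisible, then $c(G)$ is dense in $c(\wt G)$.
\item[(b)] If $w(c(G))$ is not Ulam-measurable, then $\bigcap_{n\ge1}(G+n\wt G)=G$. Hence $G$ contains every divisible subgroup of $\wt G$, and $c(G)=c(\wt G)$ if $c(\wt G)$ is divisible.
\end{itemize}
\end{introtheorem}

Connected locally compact Abelian groups are divisible. So Theorem \ref{A} contains Theorem \ref{DHP}, and it says more about the Ulam-measurable case:

\begin{introcorollary}\label{Cor1}
If $G$ is as in Theorem \ref{DHP}, of arbitrary weight, then $c(G)=G\cap c(\wt G)$ is dense in $c(\wt G)$, and $G/c(G)$ has a local base of open subgroups. If $G$ is precompact, then $c(G)$ is Ulam-bounded, hence countably compact.
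\end{introcorollary}

Divisibility cannot simply be dropped. Example \ref{Ex1} has $c(G)=\{0\}\ne c(\wt G)$, so \cite[Question 6.9]{DHP} has a negative answer. The next theorem gives the exact condition on the component. A subgroup of $L$ is \emph{(locally) essential} if it meets non-trivially every non-trivial closed normal subgroup of $L$ (contained in some fixed neighbourhood of $e$).

\begin{introtheorem}\label{B}
Let $C$ be a connected, \v Cech-complete, locally minimal Abelian group of non-Ulam-measurable weight. The following are equivalent:
\begin{itemize}
\item[(a)] $c(G)=c(\wt G)$ for every sequentially complete locally minimal Abelian group $G$ with $c(\wt G)\cong C$;
\item[(b)] for no prime $p$ is $pC$ contained in a proper, sequentially closed, locally essential subgroup of $C$.
\end{itemize}
\end{introtheorem}

For a closed subgroup $C$ of a Banach space, (b) just says that $pC$ is dense in $C$ for every prime $p$.

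We turn to non-Abelian groups. A locally compact group $L$ has a largest compact connected Abelian normal subgroup, which we denote by $A(L)$. Commutativity can be replaced by a condition on the action of $L$ on $A(L)$.

\begin{introtheorem}\label{C}
Let $G$ be a locally precompact, sequentially complete, locally minimal group, $L=\wt G$ and $A=A(L)$. Suppose that $L/Z_L(A)$ is compact and metrizable.
\begin{itemize}
\item[(a)] $w(c(G))=w(c(L))$.
\item[(b)] If $c(L)/A$ is metrizable (for instance, if $G$ is solvable), then $c(G)$ is dense in $c(L)$. If, in addition, $w(c(G))$ is not Ulam-measurable, then $c(G)=c(L)$.
\end{itemize}
\end{introtheorem}

Since $c(L)$ centralizes $A$, item (a) applies whenever $L$ is connected. Item (b) answers \cite[Questions 6.7 and 6.8]{DHP} positively:

\begin{introcorollary}\label{Cor2}
If $G$ is precompact, sequentially complete, locally minimal and virtually nilpotent, then $c(G)$ is dense in $c(\wt G)$. The two groups coincide if $w(c(G))$ is not Ulam-measurable.
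\end{introcorollary}

For minimal precompact metabelian groups both parts of Theorem \ref{DHP} fail (Example \ref{Ex3}). In fact, for compact completions the hypotheses of Theorem \ref{C}(b) are necessary for the equality of the components:

\begin{introtheorem}\label{D}
Let $K$ be a compact group such that $w(c(K))$ is not Ulam-measurable. The following are equivalent:
\begin{itemize}
\item[(a)] every dense sequentially complete locally minimal subgroup of $K$ contains $c(K)$;
\item[(b)] every dense $\omega$-bounded minimal subgroup of $K$ contains $c(K)$;
\item[(c)] $K/Z_K(c(K))$ is metrizable.
\end{itemize}
\end{introtheorem}

Theorem \ref{DHP} is proved in \cite{DHP} by reduction to \cite{DTk}. We use neither result. The idea is to reach a point $x\in\wt G$ by the sequence $g_n^{n!}$, where $g_n\in G$ is close to an $n!$-th root of $x$. Such a sequence converges modulo a compact connected subgroup, so it remains to understand how $G$ meets subgroups of this kind.

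After the preliminaries in \S\ref{S2}, this is done in \S\ref{S3} for compact connected Abelian normal subgroups. Theorems \ref{A} and \ref{B} are proved in \S\ref{S4}, and Theorems \ref{C} and \ref{D} in \S\ref{S5}. The counterexamples are collected in \S\ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Local minimality and the structure of locally compact groups}
We use the following criterion throughout.

\begin{fact}[{\cite[Theorems 3.1 and 3.5]{ACDD}}]\label{Crit}
A dense subgroup $G$ of a topological group $L$ is (locally) minimal if and only if $L$ is (locally) minimal and $G$ is (locally) essential in $L$.
\end{fact}

For items (a) and (b) of the next fact see \cite[Chapter 9]{HM}, and for (c) see \cite{Iw,MZ}. A simple compact Lie group is connected and non-Abelian, and may have a finite centre.

\begin{fact}\label{Str}
(a) A compact connected group $M$ is divisible. The subgroup $M'$ is closed, $M=c(Z(M))M'$, and $Z(M)\cap M'$ is totally disconnected. The simple normal Lie subgroups $T_i$ of $M$ commute pairwise, multiplication extends to a continuous surjection $\prod T_i\to M'$, and $M/Z(M)\cong\prod T_i/Z(T_i)$. Each $T_i/Z(T_i)$ is simple as an abstract group.

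(b) Every compact group $K$ has a closed totally disconnected subgroup $P$ with $K=c(K)P$.

(c) A locally compact group $L$ has an open subgroup $L_1$ with $L_1/c(L)$ compact, and $L_1$ has arbitrarily small compact normal subgroups with Lie quotient. The group $c(L)$ is generated by its compact connected subgroups and its one-parameter subgroups. It has a largest compact connected normal subgroup $M$, and $c(L)/M$ is metrizable.
\end{fact}

A connected group centralizes its compact Abelian normal subgroups, because it acts trivially on their discrete duals. Hence $A(L)=c(Z(M))$, with $M$ as in (c).

\subsection{Convergence modulo a compact subgroup}
For a compact set $D$ and a sequence of points or sets $X_n$, we write $X_n\to D$ if every neighbourhood of $D$ contains $X_n$ for all large $n$. For locally compact groups the next lemma is a case of the lifting theorem of Varopoulos \cite{Var}.

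\begin{lemma}\label{Lift}
If $D$ is a compact subgroup of a topological group and $y_n\to D$, then $y_nd_n\to e$ for suitable $d_n\in D$.
\end{lemma}

\begin{proof}
Consider the pairs $(M,(C_n))$ in which $M\le D$ is closed, $C_n\subseteq y_nD$ is a left coset of $M$, and $C_n\to M$. One such pair is $(D,(y_nD))$. By compactness, the termwise intersection of a chain of such pairs is again one. So there is a minimal pair, and we have to show that $M=\{e\}$ for it.

Otherwise, take a continuous seminorm $\nu$ that does not vanish identically on $M$, and put $M_1=M\cap\nu^{-1}(0)$. Let $z_n$ minimize $\nu$ on $C_n$. Then $\nu(z_n)\to0$, and $\nu$ is constant on $z_nM_1$. If $O\supseteq M_1$ is open, then $O\cup\{\nu>\varepsilon\}$ is a neighbourhood of $M$ for some $\varepsilon>0$, so eventually $z_nM_1\subseteq O$. Thus $(M_1,(z_nM_1))$ is a smaller pair, a contradiction.
\end{proof}

\begin{lemma}\label{Conn}
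Let $G$ be a subgroup and $D$ a compact normal subgroup of a topological group, with $G\cap D$ connected and dense in $D$. If $E$ is a connected subgroup with $D\le E\le GD$, then $G\cap E$ is connected and dense in $E$.
\end{lemma}

\begin{proof}
The group $G$ meets each coset of $D$ in $E$ in a dense connected subset. So $G\cap E$ is dense in $E$, and $G\cap O$ has the same image in $E/D$ as $O$, for every open $O\subseteq E$. Thus $G\cap E\to E/D$ is an open continuous map with connected fibres onto a connected space, and $G\cap E$ is connected.
\end{proof}

\section{Compact connected Abelian normal subgroups}\label{S3}

Ulam-measurable cardinals enter only through the next proposition. Its proof adapts the argument of the Mackey--Ulam theorem on products of lines \cite{Mac}. The use of bounded exponent in Step 2 is in the spirit of \cite{DTk,DU}.

\begin{proposition}\label{Key}
Let $G$ be a dense, sequentially closed, locally essential subgroup of a topological group $L$. Let $A$ be a compact connected Abelian normal subgroup of $L$ with $L/Z_L(A)$ compact and metrizable. Then $G\cap A$ is Ulam-bounded, and $A$ has a closed connected subgroup $D$, normal in $L$, such that:
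\begin{itemize}
\item[(a)] $A/D$ is metrizable;
\item[(b)] $G\cap D$ is connected and dense in $D$;
\item[(c)] if $x\in L$, $g_n\in G$ and $x^{-1}g_n\to D$, then $x\in GD$;
\item[(d)] if $w(c(G))$ is not Ulam-measurable, then $D\le G$.
\end{itemize}
\end{proposition}

\begin{proof}
The compact group $L/Z_L(A)$ acts with open stabilizers on the discrete torsion-free group $\widehat A$. By Maschke's theorem, $\widehat A\otimes\Q=\bigoplus_{i\in I}E_i$, where the $E_i$ are finite-dimensional irreducible rational representations with open kernels. Partition $I$ into \emph{types} according to the dimension and the kernel of $E_i$. There are countably many types, since $L/Z_L(A)$ has countably many open subgroups.

Fix a prime $p$, and let $K_i=\widehat{E_i}\cong\K^{\dim E_i}$ and $R_i=\operatorname{Hom}(E_i,\Q_p)$. For $J\subseteq I$ let $K_J\le K_I$ and $R_J\le R_I$ be the corresponding products. Dual to $\widehat A\le\widehat A\otimes\Q$ is a surjection $\pi:K_I\to A$. Composition with a non-trivial character of $\Q_p$ gives continuous homomorphisms $R_i\to K_i$. Their images separate the points of $E_i$, so they are dense. Let $f:R_I\to K_I\to A$ be the resulting $L$-equivariant homomorphism, and put $B=f^{-1}(G)$. This subgroup is $G$-invariant and sequentially closed. In particular, it is a $\Z_p$-submodule.

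\smallskip
\emph{Step 1. If $J$ is a type and $x\in R_J$, then $p^kx\in B$ for some $k$.}

The group $L$ acts on $R_J$ through a finite quotient $F$, onto which $G$ maps. The module $Y=\Q_p[F]x$ is finite-dimensional, and its submodule $\Q_p(B\cap Y)$ has an invariant complement $Y_1$. Suppose that $0\ne y\in Y_1$. For large $k$, the compact normal subgroup $f(p^k\Z_p[F]y)$ of $L$ lies in a neighbourhood witnessing local essentiality. So it is trivial or meets $G$ non-trivially. In both cases $B\cap Y_1\ne\{0\}$, which is impossible. Thus $Y=\Q_p(B\cap Y)$.

\smallskip
The family $\I=\{J\subseteq I:R_J\le B\}$ is a $\sigma$-ideal, because $B$ is sequentially closed. Call $J\notin\I$ an \emph{atom} if it is not the union of two disjoint sets outside $\I$. The subsets of an atom that are outside $\I$ form a countably complete ultrafilter on it, possibly a principal one.

\smallskip
\emph{Step 2. $I$ is the disjoint union of a member of $\I$ and at most countably many atoms $J_m$, each contained in a type.}

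It suffices to show that no type $J$ contains infinitely many disjoint sets $I_n\notin\I$, since then the Boolean algebra of subsets of $J$ modulo $\I$ is finite. Given such sets, choose $x_n\in R_{I_n}$ with $p^nx_n\notin B$. The homomorphism
\[
h:\Z_p^\N\to R_J,\qquad h(a)=\sum_n a_nx_n,
\]
is continuous, so $h^{-1}(B)$ is closed in the metrizable group $\Z_p^\N$. By Step 1 the compact group $\Z_p^\N/h^{-1}(B)$ is torsion, so it has finite exponent $p^k$. Then $p^kx_k\in B$, a contradiction.

\smallskip
\emph{Step 3. The subgroup $D$.}

For $J\in\I$, every point of $K_J$ is the limit of a sequence in the image of $R_J$, chosen coordinatewise. Hence
\[
D_0=\bigcup_{J\in\I}\pi(K_J)
\]
is a connected subgroup of $G$, normal in $L$. A countably complete ultrafilter is closed under intersections of non-Ulam-measurably many sets. By Step 2, $\I$ is therefore closed under unions of that size, so $D_0$ is Ulam-bounded.

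For each $m$ identify the groups $K_i$, $i\in J_m$, with one another. The points of $K_I$ that are constant on each $J_m$ and trivial elsewhere form a compact metrizable subgroup. Let $T$ be its image under $\pi$. A function from an atom to a second countable Hausdorff space is constant outside a member of $\I$. Therefore $A=D_0T$, and $G\cap A=D_0(G\cap T)$. The group $G\cap T$ is compact, being sequentially closed in $T$. So $G\cap A$ is Ulam-bounded.

Let $D=\ol{D_0}$. Then (a) and (b) are clear. The group $G\cap D$ is Ulam-bounded and lies in $c(G)$, which gives (d). In (c), Lemma \ref{Lift} provides $d_n\in D$ with $g_nd_n\to x$. Write $d_n=a_nt_n$ with $a_n\in D_0$ and $t_n\in T\cap D$. Along a subsequence, $t_n\to t\in D$ and $g_na_n\to xt^{-1}$. Hence $xt^{-1}\in G$.
\end{proof}

\section{Abelian groups without local precompactness}\label{S4}

Given a continuous seminorm $\|\cdot\|$ on an Abelian group, put $B(\varepsilon)=\{x:\|x\|<\varepsilon\}$ and
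\[
Y_n=n!\,B(2^{-n}/n!)\qquad(n\ge0).
\]
These sets are symmetric. For $m\ge1$, the triangle inequality gives
\begin{equation}\label{Y}
Y_{n+1}+Y_{n+1}\subseteq Y_n,\qquad Y_{n+m}\subseteq mY_n,\qquad Y_n\subseteq mB(2^{-n})\ \text{ if }n\ge m.
\end{equation}

\subsection{Multiples of small neighbourhoods: proof of Theorem \ref{A}}
The next lemma is a local version of the first step towards the Prodanov--Stoyanov theorem. We weaken the topology by forcing a sparse sequence to converge, a method used in \cite{PZ,Ban}.

\begin{lemma}\label{Cover}
Let $L$ be an Abelian group with a continuous seminorm such that $B(1)$ witnesses local minimality of $L$. For every neighbourhood $W$ of $0$ there are $m\ge1$, $\varepsilon>0$ and a finite set $F$ with $mB(\varepsilon)\subseteq F+W$.
\end{lemma}

\begin{proof}
Suppose that this fails for $W$, and let $V$ be a symmetric neighbourhood of $0$ with $V+V\subseteq W$. We claim that for every $n\ge1$ and every finite $F$ there is $x\in B(1/n)$ with $kx\notin F+V$ for $k=1,\dots,n$.

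Take $r>n|F|$. For each $k\le n$, our assumption allows us to choose, one point at a time, an $r$-element set $S_k\subseteq B(1/n^2)$ such that each translate of $V$ contains $ks$ for at most one $s\in S_k$. For fixed $k$ and $z\in F$, at most $r^{n-1}$ tuples in $S_1\times\dots\times S_n$ satisfy $k(s_1+\dots+s_n)\in z+V$. Since $n|F|r^{n-1}<r^n$, some sum $x=s_1+\dots+s_n$ is as claimed.

Choose $x_n\in B(1/n)$ recursively by the claim, with $F=\{\sum_{i<n}k_ix_i:|k_i|\le i\}$. By looking at the last non-zero coefficient we see that
\begin{equation}\label{Sep}
\sum k_ix_i\notin V\quad\text{for finite sums with $|k_i|\le i$ and not all $k_i$ zero.}
\end{equation}
Let $P_\delta$ be the set of finite sums $\sum k_ix_i$ with $\sum|k_i|/i<\delta$. Then $P_\delta=-P_\delta\subseteq B(\delta)$ and $P_\delta+P_\delta\subseteq P_{2\delta}$. So the sets $O+P_\delta$, with $O$ a neighbourhood of $0$ and $\delta>0$, form a local base of a coarser group topology $\sigma$, in which $B(1)$ is a neighbourhood of $0$.

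By \eqref{Sep}, two distinct coefficient sequences with $\sum|k_i|/i<1/2$ give elements whose difference is outside $V$. Hence $P_\delta$ is closed for $\delta\le1/2$, and $\bigcap_\delta P_\delta=\{0\}$. So $\sigma$ is Hausdorff, and it must be the original topology. But $x_n\to0$ in $\sigma$, while $x_n\notin V$.
\end{proof}

\begin{proposition}\label{Contr}
A complete locally minimal Abelian group $L$ has a compact connected subgroup $A$ and neighbourhoods $V_n$ of $0$ such that $n!V_n\to A$.
\end{proposition}

\begin{proof}
Take a seminorm as in Lemma \ref{Cover} and put $V_n=B(2^{-n}/n!)$, so that $n!V_n=Y_n$. By \eqref{Y}, $A=\bigcap_n\ol{Y_n}$ is a closed subgroup. By \eqref{Y} and the lemma, for each neighbourhood $W$ of $0$ some $Y_n$ is covered by finitely many translates of $W$. So $A$ is compact. Moreover, every ultrafilter containing all the $Y_n$ is Cauchy, and hence converges to a point of $A$. This gives $Y_n\to A$.

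For $m\ge1$ we have $mY_n\to mA$, while $A\subseteq\ol{Y_{n+m}}\subseteq\ol{mY_n}$ for all $n$. Thus $A=mA$. A divisible compact Abelian group is connected.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{A}}]
By Fact \ref{Crit}, $L=\wt G$ is locally minimal and $G$ is locally essential in $L$. Take $A$ and $V_n$ from Proposition \ref{Contr}, and then $D$ from Proposition \ref{Key}.

As $A/D$ is metrizable, there are decreasing closed neighbourhoods $O_n$ of $0$ with $A\cap\bigcap_nO_n\subseteq D$. Shrink $V_n$ so that $n!V_n\subseteq O_n$. If $O\supseteq D$ is open, then $A\cap O_k\subseteq O$ for some $k$, so $O\cup(L\setminus O_k)$ is a neighbourhood of $A$. It follows that $n!V_n\to D$.

By density, $n!L\subseteq G+n!V_n$. Hence Proposition \ref{Key}(c) yields:
\begin{equation}\label{Lim}
\text{if $x_n\in G+n!L$ and $x_n\to x$, then $x\in G+D$.}
\end{equation}
In particular, $\bigcap_n(G+nL)\subseteq G+D$. Item (b) now follows from Proposition \ref{Key}(d). For (a), let $E\le L$ be connected and divisible. Then $D\le E+D\le G+D$, so $G\cap(E+D)$ is connected and dense in $E+D$ by Lemma \ref{Conn}.
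\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Cor1}}]
By Theorem \ref{A}(a), $c(G)$ is dense in $c(\wt G)$. So $G\cap c(\wt G)$ is connected and equals $c(G)$, and $G/c(G)\to\wt G/c(\wt G)$ is a topological embedding. The latter group has a local base of open subgroups by van Dantzig's theorem. For precompact $G$, apply Proposition \ref{Key} to $A=c(\wt G)$.
\end{proof}

\subsection{The exact condition on the component: proof of Theorem \ref{B}}
We begin with the construction that produces counterexamples.

\begin{lemma}\label{Graph}
Let $C$ be a connected complete locally minimal Abelian group. For each prime $p$ let $S_p\supseteq pC$ be a sequentially closed subgroup of $C$. Then there are sets $I_p$, empty when $S_p=C$, such that for $K=\prod_p\Z(p^2)^{I_p}$ the group $C\times K$ is locally minimal and has a dense sequentially closed subgroup $G$ with
\[
G\cap C=\bigcap_pS_p\qquad\text{and}\qquad G\cap K=\prod_pp\Z(p^2)^{I_p}.
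\]
\end{lemma}

\begin{proof}
Let $I_p$ be a basis of the vector space of all homomorphisms $C/S_p\to\Z(p)$, continuous or not. Put $P=\prod_p\Z(p)^{I_p}$. Let $\varphi:C\to P$ be the evaluation map and $r:K\to P$ the natural reduction, and define
\[
G=\{(x,k)\in C\times K:\varphi(x)=r(k)\}.
\]
The two intersections are as stated. To see that $G$ is dense and sequentially closed, it suffices to check the same for the graph of $\varphi$ in $C\times P$.

No non-trivial character of $P$ vanishes on $\varphi(C)$, so $\varphi(C)$ is dense. The preimage of an open subgroup of $P$ has finite index in the connected group $C$, so it is dense. Thus the closure of the graph contains $C\times\{0\}$, and therefore it is $C\times P$.

Let $x_n\to x$ and suppose that $\varphi(x_n)$ converges. Fix $p$. Every homomorphism $C/S_p\to\Z(p)$ kills almost all of the cosets $x_{n+1}-x_n+S_p$. So almost all of these cosets are zero: otherwise the non-zero ones would contain a constant or a linearly independent subsequence, on which some homomorphism equals $1$. Since $S_p$ is sequentially closed, $x-x_n\in S_p$ for large $n$. Hence $\varphi(x_n)\to\varphi(x)$.

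Finally, let $U$ witness local minimality of $C$, and let $\sigma$ be a coarser Hausdorff group topology on $C\times K$ in which $U\times K$ is a neighbourhood of $0$. It induces the original topologies on $C$ and $K$. Being complete, $C$ is $\sigma$-closed. The $\sigma$-quotient by $C$ is then a Hausdorff continuous bijective image of the compact group $K$. So the projection onto $K$ is $\sigma$-continuous, and hence so is the projection onto $C$. Thus $\sigma$ is the product topology.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{B}}]
A \v Cech-complete group is complete and has a compact subgroup with metrizable quotient \cite[\S4.3]{AT}.

(a) $\Rightarrow$ (b). Let $S\supseteq pC$ be a proper sequentially closed subgroup, locally essential with respect to $U$. Apply Lemma \ref{Graph} with $S_p=S$ and $S_q=C$ for $q\ne p$. Then $G\supseteq S\times pK$. Let $N\subseteq U\times K$ be a non-trivial subgroup. We have $pN\le G$. If $pN=\{0\}$ and $(x,k)\in N$, then $k\in pK$, and $x\in S$ because $\langle x\rangle\subseteq U$ has order $1$ or $p$. In either case $N\cap G\ne\{0\}$. So $G$ is locally minimal and sequentially complete, and it does not contain $c(\wt G)=C$.

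(b) $\Rightarrow$ (a). Identify $C$ with $c(\wt G)$ and put $H=G\cap C$. This subgroup is locally essential in $C$, and we have to prove that $H=C$. We use two properties:
\begin{itemize}
\item[(i)] if $m\ge1$, no proper sequentially closed subgroup $S$ of $C$ contains $H+mC$;
\item[(ii)] if $x_n\in H+n!C$ and $x_n\to x$, then $x\in H$.
\end{itemize}
Property (i) follows by induction on $m$. Indeed, if $m=pm'$ and $S\supseteq H+mC$, then (b) applies to $\{x:m'x\in S\}$ and gives $S\supseteq H+m'C$. Property (ii) follows from \eqref{Lim}, since here $D\le G$.

\smallskip
\emph{Step 1. A reduction.} Let $N\le C$ be compact with $C/N$ metrizable. Write $N=c(N)+\prod_pP_p$ with pro-$p$ groups $P_p$, by Fact \ref{Str}(b). By (ii), $c(N)\le H$. For $x\in P_p$ the subgroup $H\cap\Z_px$ is closed, so local essentiality gives $p^kx\in H$ for some $k$.

In fact $p^{k_p}P_p\le H$ for some $k_p$. Otherwise choose $x_n\in P_p$ with $p^{2n}x_n\notin H$. The preimage of $H$ under $\Z_p^\N\to P_p$, $a\mapsto\sum a_np^nx_n$, is closed with torsion quotient. If $p^k$ is the exponent of this quotient, then $p^{2k}x_k\in H$, a contradiction.

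Thus $H$ contains the compact group $M=c(N)+\prod_pp^{k_p}P_p$. Completeness of $C$ and property (i) pass to the quotient by $M$, and so does (ii), by Lemma \ref{Lift}. We use nothing else about $H$ from now on. So we may assume that $N=\prod_pN_p$ with $p^{k_p}N_p=\{0\}$.

Lift an invariant metric of $C/N$ to a seminorm on $C$. Its balls form a base of neighbourhoods of $N$. Every open neighbourhood of $0$ contains some $mN$, and hence some $mB(\varepsilon)$. By \eqref{Y}, $\ol{Y_n}\to0$, and every series $\sum y_n$ with $y_n\in Y_n$ converges, with $\sum_{i\ge n}y_i\in\ol{Y_{n-1}}$.

\smallskip
\emph{Step 2. $H$ is dense in $C$.} By (i), every $H+mC$ is dense. Given $x\in C$, $k\ge1$ and a neighbourhood $O$ of $0$, choose $x_k$ with $x-k!x_k\in H+O$. For $n\ge k$ choose recursively $x_{n+1}\in C$ and $v_n\in B(2^{-n}/n!)$ with $x_n\in(n+1)x_{n+1}+v_n+H$. Then
\[
k!x_k-\sum_{k\le i<n}i!v_i\in H+n!C.
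\]
By (ii), $k!x_k-\sum_{i\ge k}i!v_i\in H$. So $x\in H+O+\ol{Y_{k-1}}$, which proves density.

\smallskip
\emph{Step 3. $C=H+pC$ for every prime $p$.} Let $b_n\in[0,n!)$ be the integer congruent to $1$ modulo the $p$-part of $n!$ and to $0$ modulo the complementary factor. Then $b_1=0$, and $i!$ divides $b_n-b_i$ for $n\ge i$. Hence
\begin{equation}\label{b}
b_nu\in b_iu+Y_i\qquad\text{if $n\ge i$ and $\|u\|<2^{-n}/n!$.}
\end{equation}
Let $S$ be the set of all $x\in C$ for which there is a null sequence $w_n\in b_nx+H$. This is a subgroup containing $H$.

Let $x\in S$. By Step 2 we can choose $y_n\in Y_n\cap((b_{n+1}-b_n)x+H)$. The elements $\sum_{i<n}y_i-w_n$ of $H$ converge to $\sum_{i\ge1}y_i$, so this sum is in $H$. Consequently
\begin{equation}\label{tail}
b_nx\in H-\sum_{i\ge n}y_i\subseteq H+\ol{Y_{n-1}}.
\end{equation}
Since $Y_i\subseteq pY_{i-p}$ for $i\ge p$, the sum $\sum_{i\ge p}y_i$ lies in $pC$. As $b_p\equiv1\pmod p$, we get $S\le H+pC$. By (i), it remains to show that $S$ is sequentially closed and contains $p^{k_p}C$.

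Let $x_n\in S$ and $x_n\to x$. Passing to a subsequence, assume that $u_n=x-x_n$ satisfies $\|u_n\|<2^{-n}/n!$. For fixed $i$ we have $b_iu_n\to0$, so $b_nu_n\to0$ by \eqref{b}. Applying \eqref{tail} to $x_n$ gives $b_nx\in b_nu_n+\ol{Y_{n-1}}+H$. Thus $x\in S$.

Now let $z\in C$ and $m=p^{k_p}$. Choose $u_n\in z+H$ with $\|u_n\|<2^{-n}/n!$. For fixed $i$ we have $mb_iu_n\to mb_iN$. Moreover $mb_iN\to0$, since $mb_i$ kills any given $N_q$ for large $i$. By \eqref{b}, $mb_nu_n\to0$, that is, $mz\in S$.

\smallskip
By Step 3, $C=H+n!C$ for all $n$. Now (ii), applied to constant sequences, gives $H=C$.
\end{proof}

\section{The non-Abelian case}\label{S5}

\subsection{Dense sequentially closed subgroups: proof of Theorem \ref{C}}
The next two results do not involve local minimality.

\begin{lemma}\label{Met}
Let $G$ be a dense subgroup of a locally compact group $L$ with $c(L)$ metrizable. Then every $x\in c(L)$ is the limit of a sequence in $G$.
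\end{lemma}

\begin{proof}
Such limits form a subgroup. By Fact \ref{Str}, we may therefore assume that $L/c(L)$ is profinite and that $x$ has roots of all orders. Choose decreasing compact neighbourhoods $O_n$ of $x$ with $c(L)\cap\bigcap_nO_n=\{x\}$. Approximating an $n!$-th root of $x$, we find $g_n\in G$ with $g_n^{n!}\in O_n$. The sequence $g_n^{n!}$ tends to $e$ in the profinite group $L/c(L)$. So $x$ is its only cluster point in the compact set $O_1$, and $g_n^{n!}\to x$.
\end{proof}

For the semisimple part we use the fact that commutators contract near the identity of a Lie group. Thom \cite{Thom} used this fact to construct null sequences in Bohr topologies. Here one coordinate has to be kept away from the identity while all the others contract.

\begin{proposition}\label{Semi}
Let $G$ be a dense sequentially closed subgroup of a locally compact group $L$, and let $M$ be a compact connected normal subgroup of $L$. Then $M'\le\ol{c(G)}$.
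\end{proposition}

\begin{proof}
We may assume that $L/c(L)$ is compact. It suffices to prove $M'\le c(G)N$ for each compact normal subgroup $N$ such that $Q=L/N$ is a Lie group. Passing to an open subgroup, assume that $Q$ is connected. The image of $M'$ in $Q$ is a product of simple compact normal subgroups of $Q$. Let $T_0$ be one of them. We shall find a connected subgroup of $G$ mapping onto $T_0$.

Choose a countable subgroup $\Gamma\le G$ with dense image in $Q$. As $N$ is compact, $\ol\Gamma$ maps onto $Q$. Replace $L$, $G$ and $N$ by their intersections with $\ol\Gamma$. The new $L$ still has arbitrarily small compact normal subgroups with Lie quotient. The identity component of the preimage of $T_0$ is compact and maps onto $T_0$. By Fact \ref{Str}(a), exactly one of its simple normal Lie subgroups, say $T$, maps onto $T_0$. By uniqueness, $T$ is normal in $L$. We show that $T\le G$.

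The connected group $Q$ acts on $T_0$ by inner automorphisms. This defines a continuous homomorphism $\theta:L\to T_1=T_0/Z(T_0)$ with $\theta(T)=T_1$. Fix an open set $O\subseteq T_1$ that contains a commutator and has $e\notin\ol O$. Consider the words $w(x,y,c)=[u,v]$, where $c=(c_1,\dots,c_r)$, and $u$ and $v$ are products of conjugates by the $c_j$ of $x^{\pm1}$ and of $y^{\pm1}$, respectively. Since $T_1$ is abstractly simple, for all $a,b\in\ol O$ there are such a word $w$ and a tuple $c$ in $T_1$ with $w(a,b,c)\in O$. By compactness of $\ol O\times\ol O$, a finite set $\mathcal W$ of words suffices.

Let $\rho$ range over the quotient maps $L\to L/TN_1$, where $N_1$ is compact normal and $L/N_1$ is a Lie group. Let $\rho_0$ correspond to $N_1=N$. Fix left invariant Riemannian metrics on these quotients, and let $|g|_\rho$ be the distance from $\rho(g)$ to $e$, truncated at $1$. Then $\Omega=\{g:|g|_{\rho_0}\le1/2\}$ is a compact neighbourhood of $T$.

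Each $w\in\mathcal W$ is smooth on $\rho(L)$ and takes the value $e$ when $x=e$ or $y=e$. So on compact sets $|w(x,y,c)|_\rho$ is at most a constant times $|x|_\rho|y|_\rho$. Hence there is $k_\rho\ge2$ such that $\ell_\rho=k_\rho|\cdot|_\rho$ satisfies
\[
\ell_\rho(w(x,y,c))\le\ell_\rho(x)\ell_\rho(y)\qquad(w\in\mathcal W;\ x,y,c_j\in\Omega).
\]

Put $\Sigma=\{\gamma\in\Gamma:\theta(\gamma)\in O,\ \ell_{\rho_0}(\gamma)<1\}\subseteq\Omega$. For $\alpha,\beta\in\Sigma$ there are $w\in\mathcal W$ and a tuple $c$ in $T$ with $\theta(w(\alpha,\beta,c))\in O$. By density, $c$ can be taken in $\Gamma\cap\Omega$ instead. Fix such a choice and put $\alpha*\beta=w(\alpha,\beta,c)$. Then
\[
\alpha*\beta\in\Sigma\qquad\text{and}\qquad\ell_\rho(\alpha*\beta)\le\ell_\rho(\alpha)\ell_\rho(\beta)\quad\text{for every }\rho.
\]
Define $\alpha^{(0)}=\alpha$ and $\alpha^{(n+1)}=\alpha^{(n)}*\alpha^{(n)}$. List $\Sigma$ as $\gamma_0,\gamma_1,\dots$, with each element occurring infinitely often, and set
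\[
\delta_0=\gamma_0,\qquad\delta_n=\delta_{n-1}^{(n)}*\gamma_n^{(n)}.
\]

Fix $\rho$. If $\ell_\rho(\delta_{n-1})\le1/2$ or $\ell_\rho(\gamma_n)\le1/2$, then $\ell_\rho(\delta_n)\le k_\rho2^{-2^n}$. The second alternative holds for infinitely many $n$, as one sees by approximating a point of $T\cap\theta^{-1}(O)$ by elements of $\Gamma$. Once it has occurred for a large enough $n$, the first one holds at all later steps. Thus $\ell_\rho(\delta_n)\to0$ for every $\rho$, which means that $\delta_n\to T$.

By Lemma \ref{Lift} and the metrizability of $T$, a subsequence of $(\delta_n)$ converges to some $t\in G\cap T$. As $\theta(t)\in\ol O$, this element is not central in $T$. Now $G\cap T$ is closed and normalized by the dense subgroup $\Gamma$. So it is a non-central closed normal subgroup of $T$, and $T\le G$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{C}}]
Take $D\le A$ from Proposition \ref{Key}, and let $M=AM'$ be as in Fact \ref{Str}(c).

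(a) If $c(L)$ is metrizable, then $c(L)\le G$ by Lemma \ref{Met}. Assume that it is not. By Propositions \ref{Key}(b) and \ref{Semi}, $DM'\le\ol{c(G)}$. The group $c(L)/DM'$ is metrizable, because $c(L)/M$ and $A/D$ are. It is also $\sigma$-compact, hence second countable. Therefore
\[
w(c(L))=w(DM')\le w(\ol{c(G)})=w(c(G))\le w(c(L)).
\]

(b) The group $c(L/D)=c(L)/D$ is metrizable. By Lemma \ref{Met}, applied in $L/D$, for every $x\in c(L)$ there are $g_n\in G$ with $x^{-1}g_n\to D$. So $c(L)\le GD$ by Proposition \ref{Key}(c). The two conclusions follow from Lemma \ref{Conn} and Proposition \ref{Key}(d). If $G$ is solvable, then so is $M$; hence $M=A$, and $c(L)/A$ is metrizable.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Cor2}}]
The compact group $\wt G$ has an open nilpotent subgroup. The component of a compact nilpotent group is central \cite[Fact 6.6]{DHP}. So $A(\wt G)=c(\wt G)$ has an open centralizer, and Theorem \ref{C}(b) applies.
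\end{proof}

\subsection{Non-metrizable actions: proof of Theorem \ref{D}}
Call a compact group $K$ \emph{deficient} if it has a dense $\omega$-bounded essential subgroup that does not contain $c(K)$. If a quotient of $K$ is deficient, then so is $K$. Indeed, density, $\omega$-boundedness and essentiality pass to preimages, and $c(K)$ maps onto the component of the quotient. The next lemma extends the $\Sigma$-product construction of \cite[Example 6.5]{DHP}.

\begin{lemma}\label{Sigma}
Let $K=c(K)P$ be compact, with $P$ a closed totally disconnected subgroup. Suppose that $c(K)=\prod_{s\in S}R_s$, where $S$ is uncountable and the $R_s$ are non-trivial connected Lie groups, normal in $K$. If every non-trivial closed normal subgroup of $K$ meets $P$ or some $R_s$ non-trivially, then $K$ is deficient.
\end{lemma}

\begin{proof}
Let $\Sigma\le c(K)$ consist of the points of countable support. The subgroup $G=\Sigma P$ is dense, $\omega$-bounded and essential, and $G\cap c(K)=\Sigma(P\cap c(K))$. The profinite group $P\cap c(K)$ has finite image in each $R_s$. A point of $c(K)$ all of whose coordinates avoid these images is not in $G$.
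\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{D}}]
Put $C=c(K)$. If (c) holds, then $K/Z_K(A(K))$ and $C/Z(C)$ are metrizable. By Fact \ref{Str}(a), so are $C'$ and $C/A(K)$. Thus Theorem \ref{C}(b) gives (a). The implication (a) $\Rightarrow$ (b) is trivial.

Assume that (c) fails. We show that $K$ is deficient, so that (b) fails by Fact \ref{Crit}. Note first that if $g\in K$ acts trivially on $C$ modulo a totally disconnected subgroup, then $g$ centralizes $C$, because the set $\{[g,x]:x\in C\}$ is connected. Applied to $Z(C)\cap C'$, this shows that $K$ induces a non-metrizable group of automorphisms on $C/Z(C)$ or on $C/C'$.

\smallskip
\emph{Case 1. The group induced on $C/Z(C)$ is not metrizable.} Replace $K$ by this quotient. Then $C=\prod_iT_i$ is a product of centre-free simple Lie groups and has trivial centralizer. There are uncountably many factors, since a compact group acting faithfully on a compact metrizable space is metrizable.

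The group $K$ permutes the factors. The stabilizer of $T_i$ is open, because for $e\ne t\in T_i$ and $g$ near $e$ the $i$-th coordinate of $gtg^{-1}$ is non-trivial. So the orbits are finite. Let the $R_s$ be the products over the orbits. A normal subgroup meeting every $R_s$ trivially centralizes $C$, so it is trivial. Now Fact \ref{Str}(b) and Lemma \ref{Sigma} apply.

\smallskip
\emph{Case 2. The group induced on $C/C'$ is not metrizable.} Passing to $K/C'$, assume that $C$ is Abelian. Write $K=CP$ as in Fact \ref{Str}(b), and factor out the normal subgroup $P\cap C$. By the note above, this does not change the kernel of the action. After also factoring out the elements of $P$ that act trivially, we have $K=C\rtimes P$, where $P$ is profinite, non-metrizable and acts faithfully. Decompose $\widehat C\otimes\Q$ into finite-dimensional irreducible summands, as in \S\ref{S3}.

By Douady's theorem (see \cite[\S2.4]{RZ}), $P$ is topologically generated by a set $\Gamma\not\ni e$ such that each open subgroup contains all but finitely many of its elements. This set is uncountable, for otherwise $P$ would have only countably many continuous homomorphisms to each finite group, and would be metrizable.

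For $s\in\Gamma$ choose a summand $E_s$ on which $s$ acts non-trivially. Let $F_s\ni s$ be the finite set of elements of $\Gamma$ that act non-trivially on $E_s$. Apply the $\Delta$-system lemma to the sets $F_s$, and discard the indices lying in the root. We obtain an uncountable $S\subseteq\Gamma$ such that $s$ acts trivially on $E_t$ for all distinct $s,t\in S$. In particular, the summands $E_s$, $s\in S$, are distinct.

Let $\Lambda_s$ be the subgroup generated by the finite orbit of a non-zero element of $\widehat C\cap E_s$. Then $R_s=\widehat{\Lambda_s}$ is a non-trivial torus, and $C$ maps equivariantly onto $\prod_{s\in S}R_s$. Passing to a quotient once more, we may assume that $C=\prod_{s\in S}R_s$ and that $P$ still acts faithfully.

Let $Z_s\le R_s$ consist of the points fixed by all conjugates of $s$. This is a proper closed $P$-invariant subgroup, so it is finite by irreducibility of $E_s$. Hence $P_1=(\prod_sZ_s)\rtimes P$ is totally disconnected. Since $Z_K(C)=C$, a non-trivial normal subgroup $N$ of $K$ contains some $x\in C\setminus\{e\}$. If $x\notin P_1$, then for some $s$ a conjugate $g$ of $s$ moves the coordinate $x_s$. As $g$ fixes all other coordinates, $e\ne[g,x]\in N\cap R_s$. So Lemma \ref{Sigma} applies with $P_1$.
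\end{proof}

\section{Final comments and open questions}\label{S6}

Our first example shows that both parts of Theorem \ref{DHP} fail if local precompactness is omitted and nothing is put in its place.

\begin{example}\label{Ex1}
\emph{There is a sequentially complete locally minimal Abelian group $G$ with $c(G)=\{0\}$ and $w(c(\wt G))=\omega$.}

Let $C$ be the closed subgroup of integer-valued functions in $L^2[0,1]$. It is complete and locally minimal, and the paths $t\mapsto f\cdot1_{[0,t]}$ show that it is connected. The subgroups $S_p=pC$ are closed and have trivial intersection. Let $G\le C\times K$ be given by Lemma \ref{Graph}. If $U$ is the unit ball of $C$, then every non-trivial closed subgroup contained in $U\times K$ lies in $K$. So it contains an element of prime order, and this element is in $G$. Hence $G$ is locally minimal. Finally, $c(\wt G)=C$ and $c(G)\le G\cap C=\{0\}$.
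\end{example}

By Theorem \ref{A}(a), a dense connected divisible subgroup of $c(\wt G)$ is enough for the density of $c(G)$. It is not enough for equality. The same example shows that ``sequentially closed'' cannot be replaced by ``closed'' in Theorem \ref{B}.

\begin{example}\label{Ex2}
\emph{There is a connected, sequentially complete, locally minimal Abelian group of weight $\omega_1$ that is not complete.}

Let $E=\ell^2(\omega_1)$ and $K=\Z(4)^{\omega_1}$. Let $H$ be the sum of $2K$ and the subgroup of points of countable support. It is a proper dense $\omega$-bounded minimal subgroup of $K$ (cf.\ \cite[\S4.2]{DHP}). The subgroup $\Delta=\{(a,a\bmod4):a\in\Z^{(\omega_1)}\}$ of $E\times H$ is discrete. So $G=(E\times H)/\Delta$ is a proper, dense, sequentially closed subgroup of the \v Cech-complete group $(E\times K)/\Delta$.

The image of $E$ is dense in $G$, so $G$ is connected. The minimal group $H$ is closed in $G$, and $G/H\cong E/\Z^{(\omega_1)}$ is locally isomorphic to a Hilbert space, hence uniformly free from small subgroups. An Abelian group having a closed minimal subgroup with such a quotient is locally minimal \cite[Theorem 6.5]{ACDD}.
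\end{example}

The last example shows that metrizability of $L/Z_L(A)$ cannot be dropped from Theorem \ref{C}(a) either.

\begin{example}\label{Ex3}
\emph{There is a precompact, sequentially complete, minimal metabelian group $G$ with $c(G)=\{e\}$ and $c(\wt G)\cong\K^{\mathfrak c}$.}

Let $S$ be the set of eventually constant functions $s:\omega_1\to\T$ whose final value $\tau(s)$ has infinite order. Then $|S|=\mathfrak c$. Let $R$ be the ring of functions $f:S\to\Z$ such that, for some $\alpha<\omega_1$, the value $f(s)$ depends only on $s|_\alpha$. Put
\[
G_1=\bigl\{(f(s)\tau(s),\epsilon(s))_{s\in S}:f,\epsilon\in R,\ \epsilon^2=1\bigr\}\le(\T\rtimes\{\pm1\})^S.
\]
This subgroup is dense, since members of $R$ take arbitrary values on finite sets.

Suppose that the elements of $G_1$ given by $(f_n,\epsilon_n)$ converge. One $\alpha$ serves for all these functions. Fix $s$. Changing $s$ from $\alpha$ on, we see that $f_n(s)t$ converges for every $t\in\T$ of infinite order. So $\exp(2\pi i(f_{n+1}(s)-f_n(s))t)\to1$ almost everywhere. Integrating over $\T$ shows that $f_n(s)$ is eventually constant, and so is $\epsilon_n(s)$. Hence $G_1$ is sequentially closed.

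Let $q:\K\to\T$ be dual to the inclusion $\Z\le\Q$, and let $G$ be the preimage of $G_1$ in $K=(\K\rtimes\{\pm1\})^S$. It is dense and sequentially closed. The coordinate projections of $G_1$ are countable and $\ker q$ is profinite, so $c(G)=\{e\}$.

Taking commutators with a single factor shows that a non-trivial closed normal subgroup of $K$ meets some coordinate copy of $\K$ non-trivially. This intersection is compact and torsion-free, so it does not embed in $\T$. Hence it meets $\ker q$ non-trivially. Thus $G$ is essential in $K$, and so it is minimal.
\end{example}

Our two characterizations have limits. The implication (b) $\Rightarrow$ (a) of Theorem \ref{B} is proved here only for \v Cech-complete components. Theorem \ref{D} concerns compact completions; for locally compact ones we have only the sufficient condition of Theorem \ref{C}. Both characterizations deal with equality of the components, and we have no exact condition for density. In particular, we leave the following open.

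\begin{question}
Let $G$ be a sequentially complete locally minimal Abelian group such that $p\,c(\wt G)$ is dense in $c(\wt G)$ for every prime $p$. Must $c(G)$ be dense in $c(\wt G)$?
\end{question}

\end{document}
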